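# SHARP THRESHOLD OF THE INVERSE AC JOSEPHSON EFFECT FOR A FLUXON IN THE MODULATED SINE-GORDON EQUATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine when an ac bias can carry a fluxon at the resonant velocity through a weakly damped, periodically modulated long Josephson junction. We work with the field equation itself, without a collective-coordinate reduction. The locking condition is obtained in closed form at arbitrary velocity, radiation included. Outside an explicit null set of frequencies and wave numbers, we prove that it is asymptotically necessary and sufficient at small amplitudes. The known ultrarelativistic threshold must be multiplied by $|1-\omega^2|/|1-2\omega^2|$, where $\omega$ is the driving frequency, and it acquires a term independent of the damping. At every velocity there is a frequency at which the leading locking force vanishes. For a radiating fluxon there is also an upper threshold.

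## 1. INTRODUCTION

A Josephson junction fed by a purely alternating current can sustain a constant voltage. In a long junction, one mechanism for this inverse ac Josephson effect is the one-way motion of a fluxon whose passage through a periodic inhomogeneity is synchronized with the drive. It was proposed by Filatrella, Malomed and Parmentier [1] for the model

$$\phi_{tt}-\phi_{xx}+\sin\phi=\epsilon\sin kx\,\sin\phi-\alpha\phi_t+\gamma\sin\omega t+j. \tag{1}$$

Here $\epsilon,\alpha,\gamma>0$ are the modulation depth, the damping and the drive amplitude, and $x\in\mathbb R$. We have added a dc bias $j$; the effect proper is the case $j=0$. Treating the fluxon as a particle with mean velocity $\omega/k=1-\Delta$, $\Delta\ll1$, those authors found by harmonic balance that $\gamma$ must exceed

$$\gamma_{\rm FMP}=\frac{4\sqrt2\,\alpha}{\pi\epsilon}\,\Delta^{-3/2}. \tag{2}$$

The particle theory was later extended to constant-voltage steps at nonzero $j$ [2]. Ustinov and Malomed [3] observed such steps in an annular junction modulated by a magnetic field, and gave the particle threshold for that system at arbitrary velocity. Radiation has been studied separately. The emission caused by the modulation was calculated in [4–6], and that caused by an ac drive is reviewed in [7]. In a uniform ring, the latter can itself sustain motion [8].

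As far as we know, neither the threshold nor the existence of the locked motion has been established for Eq. (1) itself. This affects the answer as well as its rigor. The locking force is of second order, proportional to $\epsilon\gamma$, whereas the particle equation is derived at first order. The oscillating background and the deformation of the fluxon contribute to this force at leading order.

Let $0<\omega<k$, and put

$$V=\frac\omega k,\quad \Gamma=\frac1{\sqrt{1-V^2}},\quad \Omega=\Gamma\omega,\quad K=\Gamma k,\quad Q=V\Omega,\quad \kappa=K-Q=\frac k\Gamma . \tag{3}$$

Then $KQ=\Omega^2$, $K\kappa=k^2$ and $Q\kappa=\omega^2$. We use the rest-frame variables $z=\Gamma(x-\xi_0-Vt)$ and $\theta=\omega t-Qz$. With $\delta=k\xi_0$,

$$kx=\theta+Kz+\delta,\qquad \partial_t=\Gamma(\Omega\partial_\theta-V\partial_z),\qquad \Box\equiv\partial_t^2-\partial_x^2=\Omega^2\partial_\theta^2-\partial_z^2 . \tag{4}$$

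The unperturbed fluxon is $\phi_0=4\arctan e^{-z}$. A *locked fluxon* is a solution close to $\phi_0$ that is $2\pi$-periodic in $\theta$, so that $\phi(x+2\pi/k,t+2\pi/\omega)=\phi(x,t)$. We call the harmonic $e^{in\theta}$ *radiating* if $|n|\Omega>1$, and set

$$\lambda_n=\sqrt{1-n^2\Omega^2}\ \ (|n|\Omega<1),\qquad \lambda_n=iq_n,\ \ q_n=n\Omega\sqrt{1-(n\Omega)^{-2}}\ \ (|n|\Omega>1). \tag{5}$$

We abbreviate $\lambda=\lambda_1$ and $q=q_1$.

In section 2 we calculate the mean force on the fluxon through second order and deduce the thresholds. In section 3 we prove that this force decides whether Eq. (1) has a locked fluxon.

## 2. ANALYTICAL CONSIDERATIONS

We expand in the rest frame of the fluxon, as in [6]. The mean force will be expressed through the first-order field, in the spirit of the calculation of radiation pressure on kinks in [9].

Assume $\omega\ne1$ and $\Omega\neq1$. Write $b=(1-\omega^2)^{-1}$, $s=\operatorname{sech}z$ and $\hat s(p)=\int se^{-ipz}dz=\pi\operatorname{sech}(\pi p/2)$. Then $\phi_0'=-2s$, $\sin\phi_0=2s\tanh z$ and $\cos\phi_0=1-2s^2$. Angular brackets denote the average over $\theta$, and $(f,g)=\int f^*g\,dz$.

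We first separate the background:

$$\phi=\phi_0+v,\quad v=B+w,\quad B=j+B_1+\frac{\epsilon B_1\sin kx}{1+\kappa^2},\quad B_1=\gamma b\sin\omega t . \tag{6}$$

Since $(\Box+1)B=j+\gamma\sin\omega t+\epsilon B_1\sin kx$, Eq. (1) is exactly

$$(\Box+\alpha\partial_t+1-2s^2)\,w=\mathcal N(w), \tag{7}$$

$$\begin{aligned}\mathcal N={}&-[\sin(\phi_0+v)-\sin\phi_0-v\cos\phi_0]+\epsilon\sin kx\,[\sin(\phi_0+v)-B_1]\\&+2s^2B-\alpha B_t+\alpha\Gamma V\phi_0' .\end{aligned} \tag{8}$$

We count $\epsilon,\gamma$ as first order and $\alpha,j$ as second order. Let $H=-\partial_z^2+1-2s^2$. The first-order solution is $w^{(1)}=\operatorname{Im}(Fe^{i\theta})$, where

$$(H-\Omega^2)F=f\equiv\epsilon g+\gamma h,\qquad g=e^{i(Kz+\delta)}\sin\phi_0,\qquad h=2bs^2e^{iQz}. \tag{9}$$

The standard factorization $H=A^\dagger A$, with $A=\partial_z+\tanh z$ and $AA^\dagger=1-\partial_z^2$, gives

$$F=Rf,\qquad R=\Omega^{-2}(A^\dagger GA-1), \tag{10}$$

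where $G$ is convolution with $e^{-\lambda|z|}/2\lambda$. Thus $F$ is localized if $\Omega<1$ and outgoing if $\Omega>1$.

Put $u=B_1+w^{(1)}$. Through second order,

$$\langle\mathcal N\rangle=\big\langle\tfrac12u^2\sin\phi_0+\epsilon u\cos\phi_0\sin kx\big\rangle+j-H\langle B\rangle+\alpha\Gamma V\phi_0' . \tag{11}$$

Projection on the zero mode $\phi_0'$ of $H$ gives the mean braking force

$$M(\delta)=8\alpha\Gamma V-2\pi j+D,\qquad D=\int\phi_0'\big\langle\tfrac12u^2\sin\phi_0+\epsilon u\cos\phi_0\sin kx\big\rangle dz . \tag{12}$$

To evaluate $D$ we use $\phi_0'\sin\phi_0=2(s^2)'$ and $\phi_0'\cos\phi_0=(\sin\phi_0)'=-2s''$. Carrying out the average, we find

$$D=\tfrac12\!\int(s^2)'|F|^2dz+\tfrac12\operatorname{Re}(f',F)-\tfrac12\operatorname{Im}(\epsilon Kg+\gamma Qh,F)+\epsilon\gamma b\kappa^2\hat s(\kappa)\cos\delta . \tag{13}$$

Multiply Eq. (9) by $F'^*$ and integrate the real part. This shows that the first two terms of Eq. (13) sum to zero if $\Omega<1$, and to $\frac12q^2\big[|F|^2\big]_{-\infty}^{+\infty}$ if $\Omega>1$. The rest of the calculation uses two identities, both checked by differentiation:

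$$Ag=e^{i\delta}(-\partial_z^2+\lambda^2-k^2)(se^{iKz}),\qquad Ah=b\,(\partial_z^2+Q^2)(e^{iQz}\tanh z). \tag{14}$$

Consider first the radiation, which is present for $\Omega>1$. For $p=\pm q$ let $\psi_p=\Omega^{-1}A^\dagger e^{ipz}$ and $f_p=(\psi_p,f)$, and define $g_p,h_p$ in the same way. By Eq. (10),

$$|F(\pm\infty)|=\frac{|f_{\mp q}|}{2q},\qquad Rf=R_0f-\frac{i}{4q}\sum_{p=\pm q}f_p\psi_p ,$$

where $R_0$ is the Hermitian operator obtained by averaging $R$ over $\lambda=\pm iq$. The boundary term and $R-R_0$ together contribute to $D$ the amount

$$\frac1{8q}\sum_{p=\pm q}\Big[(K-p)\epsilon^2|g_p|^2+(Q-p)\gamma^2|h_p|^2+(K+Q-2p)\,\epsilon\gamma\operatorname{Re}g_p^*h_p\Big]. \tag{15}$$

The Fourier transforms of Eq. (14) give

$$g_p=-\frac{\pi k^2e^{i\delta}}{\Omega\cosh X_p},\quad h_p=\frac{i\pi}{\Omega\sinh Y_p},\qquad X_p=\frac\pi2(K-p),\quad Y_p=\frac\pi2(Q-p). \tag{16}$$

The amplitude $g_p$ is the known one [4–6]. For a fluxon at rest and small $q$, $h_p$ reproduces the emitted amplitude $\gamma/q^2$ quoted in [8].

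The Hermitian part, which is all of $R$ when $\Omega<1$, contributes $\frac12\epsilon\gamma\kappa\operatorname{Im}(h,R_0g)$. Let $P=G(se^{iKz})$. Equations (10) and (14) give $Rg=-e^{i\delta}\Omega^{-2}(iKse^{iKz}+k^2A^\dagger P)$. Since $2s^3=s-s''$,

$$(h,Rg)=-e^{i\delta}\Omega^{-2}\big[iKb(1+\kappa^2)\hat s(\kappa)+k^2(Ah,P)\big]. \tag{17}$$

To find $(Ah,P)$, we temporarily treat $\lambda$ as a free parameter with $\operatorname{Re}\lambda>0$. Integration by parts gives

$$(Ah,P)=b(\lambda^2+Q^2)\int e^{-iQz}P\tanh z\,dz-ib\kappa\hat s(\kappa).$$

Insert the convolution defining $P$, and use

$$\tanh z\operatorname{sech}(z+y)=\frac{\operatorname{sech}z-\cosh y\,\operatorname{sech}(z+y)}{\sinh y}.$$

The integral over $z$ is then elementary:

$$\int e^{-iQz}P\tanh z\,dz=\frac{i\hat s(\kappa)}{\lambda}\int_0^\infty e^{-\lambda y}\,\frac{\sin Ky-\cosh y\sin Qy}{\sinh y}\,dy .$$

Now let $\lambda$ return to its value (5), at which $b(\lambda^2+Q^2)=1$. The quantity $(Ah,P)$ is continuous in this limit, and the last integral tends to

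$$T=-bQ+\int_0^\infty e^{-\lambda y}\,\frac{\sin Ky-e^{-y}\sin Qy}{\sinh y}\,dy . \tag{18}$$

This converges absolutely for both real and imaginary $\lambda$. Equation (17) becomes $(h,Rg)=-ie^{i\delta}\hat s(\kappa)(b+\kappa T/\lambda)/Q$.

Collecting the terms, we obtain

$$M(\delta)=M_0-\epsilon\gamma(E_1\cos\delta+E_2\sin\delta),\qquad M_0=8\alpha\Gamma V-2\pi j+\epsilon^2D_1+\gamma^2D_2, \tag{19}$$

$$E_1=\frac{\pi S}{2\Gamma^2V^2\cosh(\pi\kappa/2)},\qquad S=\frac{1-2\omega^2}{1-\omega^2}+\kappa\operatorname{Re}\frac T\lambda . \tag{20}$$

For $\Omega<1$ we have $D_1=D_2=E_2=0$, while for $\Omega>1$

$$(D_1,\;D_2,\;E_2)=\frac{\pi}{4q\Omega^2}\sum_{p=\pm q}\left(\frac{k^4X_p}{\cosh^2X_p},\;\frac{Y_p}{\sinh^2Y_p},\;\frac{k^2(X_p+Y_p)}{\cosh X_p\sinh Y_p}\right). \tag{21}$$

The force changes sign as the phase $\delta$ varies precisely when

$$\boxed{\;\big|8\alpha\Gamma V-2\pi j+\epsilon^2D_1+\gamma^2D_2\big|<\epsilon\gamma E,\qquad E=\sqrt{E_1^2+E_2^2}.\;} \tag{22}$$

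This locking condition is the central formula of the paper. As a condition on $j$, it describes a constant-voltage step of width $\epsilon\gamma E/\pi$. For the rest of this section we take $j=0$.

For $\Omega<1$, Eq. (22) reads $\gamma>\gamma_{\rm thr}$, with

$$\gamma_{\rm thr}=\frac{16\,\alpha\,\Gamma^3V^3\cosh(\pi\kappa/2)}{\pi\epsilon\,|S|}. \tag{23}$$

Two limits recover the particle picture. If $\omega\to0$ at fixed $V$, then $\kappa\to0$ and $S\to1$, and for $V$ near $1$ we obtain Eq. (2). If $V\to0$ at fixed $k$, then $S\to\frac{\pi k}2\coth\frac{\pi k}2$. This gives the driven-pendulum threshold $16\alpha V^3/\pi\epsilon$ divided by the fluxon's form factor $\frac{\pi k}{2}/\sinh\frac{\pi k}2$.

Away from these limits the behavior is different. As $\Omega\uparrow1$ at fixed $V$, we have $\lambda\downarrow0$ and

$$T\to\frac\pi2\Big(\tanh\frac{\pi K}2-\coth\frac{\pi Q}2\Big)<0 ,$$

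so $S\to-\infty$. Hence, *for every velocity, $S$ vanishes at some frequency in $0<\omega<1/\Gamma$*. The threshold (23) diverges there.

For $\Omega>1$ we have $D_1>0$, because $K>q$. The coefficient $D_2$ has the sign of $Q^2-q^2=1-\omega^2$, because $y/\sinh^2y$ is odd and decreases for $y>0$. Condition (22) therefore defines a finite window $\gamma_-<\gamma<\gamma_+$, where

$$\gamma_\pm=\frac{\Big|\epsilon E\pm\sqrt{\epsilon^2E^2-4D_2(8\alpha\Gamma V+\epsilon^2D_1)}\Big|}{2|D_2|}. \tag{24}$$

The window is empty if the radicand is negative, which can happen only for $\omega<1$.

Finally, let $\Delta=1-V\to0$ at fixed $\omega$, with $\omega^2\ne\frac12,1$. Then $T=O(\Gamma)$ and $\kappa/\lambda=O(\Gamma^{-2})$. Also $K-q\simeq(1+\omega^2)/2\Omega$ and $Q-q\simeq(1-\omega^2)/2\Omega$. It follows that $E_2=O(\Delta^{3/2})$ and

$$E_1\simeq\pi\Delta\,\frac{1-2\omega^2}{1-\omega^2},\qquad D_1\simeq\frac{\pi^2}{4}(1+\omega^2)\Delta^2,\qquad D_2\simeq\frac{2\Delta}{\omega^2(1-\omega^2)} . \tag{25}$$

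For $\alpha/\epsilon^2\ll\Delta^{3/2}$, Eq. (24) gives

$$\gamma_-\simeq\left|\frac{1-\omega^2}{1-2\omega^2}\right|\Big[\gamma_{\rm FMP}+\frac\pi4(1+\omega^2)\,\epsilon\Delta\Big],\qquad \gamma_+\simeq\frac\pi2\,\epsilon\,\omega^2|1-2\omega^2| . \tag{26}$$

Thus Eq. (2) misses a frequency-dependent factor, which is already $3/2$ at $\omega=1/2$. It also misses a radiative term that does not decrease with the damping. For $\omega<1$ the window closes at

$$\frac{\alpha}{\epsilon^2}\simeq\frac{\pi^2\omega^2(1-2\omega^2)^2}{32\sqrt2\,(1-\omega^2)}\,\Delta^{3/2}. \tag{27}$$

For given $\alpha/\epsilon^2$, this sets a limiting velocity for locking by a weak drive.

## 3. RIGOROUS RESULTS

The expansion of section 2 needs justification. The emitted waves persist over a length $1/\alpha$, and over that length their nonlinear interactions are as strong as the damping. We must show that these interactions send almost nothing back to the fluxon. We treat $z$ as the evolution variable and remove nonresonant terms, as is done for modulating pulses in [10,11]. The decisive fact will be that the remaining terms conserve the incoming and outgoing energy fluxes separately.

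Let $Z$ consist of $0$ and the numbers $n\Omega-q_n$ with $n$ radiating. This set is symmetric, and it is compact because $n\Omega-q_n\to0$. We call $(\omega,k)$ *nonresonant* if $1/\Omega$ is not an integer and

$$n\Omega+lK+mQ\notin Z+Z+Z+Z\quad\text{for all }(n,l,m)\in\mathbb Z^3\setminus\{0\},\ \ |l|+|m|\le3. \tag{28}$$

This excludes $\omega=1$, for which $Q=q$.

Almost every pair is nonresonant. Indeed, fix a $V$ that is neither rational nor a quadratic irrational. The left side of (28) is then a nonzero multiple of $\Omega$, while each $n\Omega-q_n$ is bounded and analytic for $\Omega>1/|n|$. So only countably many values of $\Omega$ are excluded.

The numbers on the left of (28) have no finite accumulation point, so they keep a positive distance from the compact set on the right. Hence there is a $c>0$ such that, for $r\le4$ radiating harmonics $n_i$, signs $\sigma_i$, and $|l|+|m|\le3$,

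$$\Big|lK+mQ+\sum_{i=1}^r\sigma_iq_{n_i}\Big|\ge c\qquad\text{unless}\quad l=m=\sum_{i=1}^r\sigma_in_i=0 . \tag{29}$$

Let $|\cdot|_0$ and $|\cdot|_1$ be the $L^2$ and $H^1$ norms in $\theta$, or the corresponding norms of the Fourier coefficients $w_n(z)$. We consider real functions for which $(w,w_z)$ is continuous in $z$ with values in $H^1\times L^2$, and put

$$\|w\|=\sup_z\big(|w|_1+|w_z|_0\big),\qquad \mu=\max\big(\epsilon,\gamma,\sqrt\alpha,\sqrt{|j|}\big).$$

All constants depend only on $\omega$ and $k$.

**Theorem.** *Let $(\omega,k)$ be nonresonant. There are $c_0,r_0,C>0$ such that the following holds whenever $\mu\le c_0\alpha^{1/3}$.*

*(i) If $|M_0|<\epsilon\gamma E-C\mu^{7/2}\alpha^{-1/2}$, then Eq. (1) has a locked fluxon with $\|\phi-\phi_0\|\le C\mu$ for some $\xi_0$.*

*(ii) If $|M_0|>\epsilon\gamma E+C\mu^{7/2}\alpha^{-1/2}$, then it has no locked fluxon with $\|\phi-\phi_0\|\le r_0\alpha^{1/3}$ for any $\xi_0$.*

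When $\mu=O(\sqrt\alpha)$, the terms of Eq. (22) are of order $\alpha$ and the error is $O(\alpha^{5/4})$. The thresholds (23) and (24) are therefore asymptotically exact as $\alpha\to0$ at fixed $\alpha/\epsilon^2$. For $S\ne0$, Eq. (23) is asymptotically exact throughout $\alpha^{4/7}\ll\epsilon\ll\alpha^{3/7}$. In Eqs. (25)–(27) the small-amplitude limit is taken before $\Delta\to0$.

Both parts of the theorem will follow from an estimate for the auxiliary problem

$$(\Box+\alpha\partial_t+1-2s^2)w=\chi(z)\,\mathcal N(w)+\nu s,\qquad \int s\,w_0\,dz=0 . \tag{30}$$

The unknowns are $w$ and a real number $\nu$. The smooth cutoff satisfies $0\le\chi\le1$ and $|\chi'|\le\alpha$, and it equals a constant $\chi_0$ on $|z|\le1/\alpha$.

**Lemma.** *There are $r_1,c_0,C>0$, independent of $\chi$ and $\delta$, with the following property. If $\mu\le c_0\alpha^{1/3}$, every solution of Eq. (30) with $\|w\|\le r_1\alpha^{1/3}$ satisfies $\|w\|\le C\mu$ and $|\nu|\le C\mu^2$. If moreover $\chi_0=1$, then*

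$$|4\nu-M(\delta)|\le C\mu^{7/2}\alpha^{-1/2}. \tag{31}$$

*Proof.* Put

$$\rho=\mu+\|w\|,\qquad L=\ln^2\alpha,\qquad \eta=\rho^{5/2}\alpha^{-1/2}.$$

The hypothesis implies $\alpha\le c_0^6$, so $\alpha$ and $\rho$ are small. We have $\alpha\le\rho^2$ and $L\rho^2\le C\eta$. Terms of size $e^{-cL}$ are smaller than any power of $\rho$.

*Step 1: nonradiating harmonics.* Equations (8) and (30) give, in the norm $|\cdot|_0$ and uniformly in $z$,

$$(\Omega^2\partial_\theta^2+H)(w-\chi_0w^{(1)})=\nu s+O(\rho^2). \tag{32}$$

Averaging over $\theta$ and projecting on $s$ gives $\nu=O(\rho^2)$.

For $0<|n|\Omega<1$, the operator $H-n^2\Omega^2$ has an exponentially decaying Green function, built from the solutions $(\lambda_n\mp\tanh z)e^{\pm\lambda_nz}$. Its inverse is therefore bounded from $L^\infty$ to $W^{1,\infty}$. The same holds for $H$ on functions orthogonal to $s$, as one sees by integrating $(s^2(w_0/s)')'=-sHw_0$. For the finitely many nonradiating $n$ we conclude that

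$$w_n=\chi_0w_n^{(1)}+O(\rho^2)\quad\text{in }W^{1,\infty}(\mathbb R). \tag{33}$$

In particular, these harmonics are $O(\rho^2)$ for $|z|\ge L$.

*Step 2: wave amplitudes for $|z|\ge L$.* In this region Eq. (30) reads $(\Box+\alpha\partial_t+1)w=\Phi$, where, in $|\cdot|_0$,

$$\Phi=\chi\,(\epsilon w\sin kx+U)+O(\rho^4),\qquad U=\tfrac16(w+B_1)^3+\epsilon(B-B_1)\sin kx-\alpha\partial_tB_1 .$$

The characteristic exponents of the $n$th harmonic solve $\Lambda^2+\alpha\Gamma V\Lambda=\lambda_n^2+i\alpha\Gamma\Omega n$. Since $|\lambda_n|\ge c(1+|n|)$, they satisfy, uniformly in $n$,

$$\Lambda_n^\sigma=\sigma\lambda_n+\frac{\alpha\Gamma}2\Big(\frac{i\sigma\Omega n}{\lambda_n}-V\Big)+O(\alpha^2),\qquad\sigma=\pm .$$

For radiating $n$ we have $\Omega n/q_n>1>V$. Hence $\sigma\operatorname{Re}\Lambda_n^\sigma\ge c\alpha$ for all $n$.

Define amplitudes by $w_n=a_n^++a_n^-$ and $w_n'=\Lambda_n^+a_n^++\Lambda_n^-a_n^-$. Then $a_{-n}^\sigma=(a_n^\sigma)^*$ and $|a^\sigma|_1\le C\rho$. The equation becomes

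$$(\partial_z-\Lambda_n^\sigma)a_n^\sigma=-\frac{\sigma\Phi_n}{\Lambda_n^+-\Lambda_n^-}=-\frac{\sigma\Phi_n}{2\lambda_n}+O(\rho^4). \tag{34}$$

Errors in equations for the amplitudes are measured in $|\cdot|_1$.

To remove the term $\epsilon w\sin kx$, define for radiating $n$

$$\tilde a_n^\sigma=a_n^\sigma+\frac{\sigma\chi\epsilon}{2\lambda_n}\sum_{l=\pm1}\sum_{\sigma'=\pm}\frac{l}{2i}\,\frac{e^{il(Kz+\delta)}\,a_{n-l}^{\sigma'}}{ilK+\sigma'\lambda_{n-l}-\sigma\lambda_n}.$$

The denominators are bounded away from zero. This follows from (29) if $n-l$ is radiating, and from their real part otherwise. Thus $\tilde a^\sigma-a^\sigma=O(\rho^2)$. Differentiating and using Eq. (34), we get

$$(\partial_z-\Lambda_n^\sigma)\tilde a_n^\sigma=-\frac{\sigma W_n^\sigma}{2\lambda_n}+O(\rho^4), \tag{35}$$

$$W_n^\sigma=\chi U_n-\frac{\chi^2\epsilon^2}{4}\sum_{l,l'=\pm1}ll'\,d_{nl}^\sigma\,e^{i(l+l')(Kz+\delta)}w_{n-l-l'} .$$

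The coefficients

$$d_{nl}^\sigma=\sum_{\sigma'}\frac{\sigma'}{2\lambda_{n-l}(ilK+\sigma'\lambda_{n-l}-\sigma\lambda_n)}=\frac1{\lambda_{n-l}^2+(lK-\sigma q_n)^2}$$

are bounded and real.

*Step 3: the two energy fluxes.* In this step, sums and norms run over radiating harmonics only. The flux $I^\sigma=\sum nq_n|\tilde a_n^\sigma|^2$ is comparable to $|\tilde a^\sigma|_1^2$. By Eq. (35),

$$\sigma\frac{dI^\sigma}{dz}\ge c\alpha I^\sigma+\operatorname{Re}\Xi^\sigma-C\rho^5,\qquad \Xi^\sigma=\sum_n in\,a_{-n}^\sigma W_n^\sigma . \tag{36}$$

By Step 1, deleting the nonradiating harmonics of $w$ from $W^\sigma$ changes $\Xi^\sigma$ by $O(\rho^5)$. What remains is a sum of monomials

$$e^{i(lK+mQ)z}\,a_{n_1}^{\sigma_1}\cdots a_{n_r}^{\sigma_r},\qquad 1\le r\le4,\quad |l|+|m|\le3,\quad l+m+\sum_i n_i=0,$$

with $n_1=-n$ and $\sigma_1=\sigma$. Their coefficients are $O(|n_1|\mu^{4-r})$ and depend on $z$ only through $\chi$. By Young's inequality and the bound $\sum|a_n|\le C|a|_1$, these sums converge absolutely. Each is bounded by $C\mu^{4-r}$ times the product of the $|\cdot|_1$ norms of its factors.

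Call a monomial resonant if $l=m=\sum\sigma_in_i=0$. The resonant monomials contribute nothing to $\operatorname{Re}\Xi^\sigma$:

- For $r=1$, resonance would require $n_1=0$, which is not radiating. For $r=3$ we always have $m=\pm1$.
- For $r=2$, resonance forces $n_2=-n_1$ and $\sigma_2=\sigma$. The term is then a real multiple of $in|a_n^\sigma|^2$, which is imaginary.
- For $r=4$, the monomials come from $w^3/6$, and the resonant set is invariant under permutations of the four factors. Symmetrization replaces the weight $n_1\mathbf 1_{\sigma_1=\sigma}$ by $\frac18\big(\sum n_i+\sigma\sum\sigma_in_i\big)$, which is zero.

Divide each nonresonant term by $i(lK+mQ+\sum\sigma_iq_{n_i})$, and call the resulting sum $\Theta^\sigma$. By (29), $\Theta^\sigma=O(\rho^4)$. Equation (34) gives $(\partial_z-i\sigma q_n)a_n^\sigma=O(\rho^2)$, so the same multilinear bounds yield

$$\frac{d}{dz}\operatorname{Re}\Theta^\sigma=\operatorname{Re}\Xi^\sigma+O(\rho^5).$$

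The termwise differentiations here and in (36) are justified in integrated form by absolute convergence.

Consequently $J^\sigma=I^\sigma-\sigma\operatorname{Re}\Theta^\sigma=I^\sigma+O(\rho^4)$ obeys

$$\sigma\frac{dJ^\sigma}{dz}\ge c\alpha J^\sigma-C\rho^5\qquad(|z|\ge L).$$

Consider $z\ge L$. If $J^+$ exceeded $C\rho^5/c\alpha$ anywhere, it would grow exponentially, although it is bounded. For $J^-$, integration from $L$ gives $J^-(z)\le|J^-(L)|+C\rho^5/c\alpha$. Therefore

$$|a^+(z)|_1\le C\eta,\qquad |a^-(z)|_1\le C\big(|a^-(L)|_1+\eta\big)\qquad(z\ge L). \tag{37}$$

For $z\le-L$ the same holds with $a^+$ and $a^-$ interchanged and $L$ replaced by $-L$. On both sides, then, the incoming waves are $O(\eta)$.

*Step 4: the core $|z|\le L$.* For radiating $n$, the functions $(\tanh z\mp iq_n)e^{\pm iq_nz}/n\Omega$ solve the homogeneous form of Eq. (32). They are uniformly bounded, their derivatives are $O(|n|)$, and their Wronskian has modulus $2|q_n|$.

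Represent $w_n-\chi_0w_n^{(1)}$ by variation of constants in this basis, with coefficients $c_n^\pm(z)$. Equation (32) gives $|\partial_zc^\pm|_1\le C\rho^2$. Since $w^{(1)}$ is outgoing, $c^\pm(\pm L)$ agree with the incoming amplitudes $a^\pm(\pm L)$ up to unimodular factors and an error $O(\alpha\rho)$. By Eq. (37), $|c^\pm|_1\le C(\eta+L\rho^2)\le C\eta$ throughout the core. Together with Eq. (33), this gives

$$w=\chi_0w^{(1)}+O(\eta)\qquad(|z|\le L) \tag{38}$$

in the norm $|w|_1+|w_z|_0$.

Equations (33), (37) and (38) now imply

$$\rho\le C\mu+C\rho\,(\rho^3/\alpha)^{1/2}.$$

Since $\rho^3/\alpha\le(r_1+c_0)^3$, the last term can be absorbed when $r_1$ and $c_0$ are small. Thus $\rho\le C\mu$, and so $\nu=O(\mu^2)$.

*Step 5: the force.* Let $\chi_0=1$. Average Eq. (30) over $\theta$ and project on $\phi_0'=-2s$. This gives

$$4\nu=\int\phi_0'\langle\mathcal N\rangle dz+O(\alpha\mu).$$

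By Eq. (38), $v=u+O(\eta)$ in the core, so Eq. (11) holds there with error $O(\mu\eta)$. The region $|z|>L$ is negligible because of the factor $\phi_0'$. Hence $4\nu=M(\delta)+O(\mu\eta)$, which is Eq. (31). ∎

*Proof of the theorem.* (ii) Suppose a locked fluxon satisfies $\|\phi-\phi_0\|\le r_0\alpha^{1/3}$. After a shift of $\xi_0$ by $\zeta/\Gamma$, the integral $\int sw_0\,dz$ equals

$$-4\zeta+O(\zeta^2)+O\big((r_0+c_0)\alpha^{1/3}\big).$$

By continuity it vanishes for some $\zeta=O((r_0+c_0)\alpha^{1/3})$. For small $r_0$ and $c_0$, the lemma then applies with $\chi\equiv1$ and $\nu=0$. It gives $|M(\delta)|\le C\mu^{7/2}\alpha^{-1/2}$, contrary to the hypothesis.

(i) By hypothesis there are phases $\delta_1<\delta_2$ at which $M$ has opposite signs and exceeds the error in Eq. (31) in modulus.

Let $\mathcal G$ be the inverse of $\Box+\alpha\partial_t+1$ on functions bounded in $z$. It is obtained by integrating the first equality in (34) from $\sigma\infty$. For fixed $\alpha$ its kernels decay exponentially, uniformly in $n$. It maps sources bounded in $H^1$ to pairs $(w,w_z)$ bounded in $H^2\times H^1$, with $w_{zz}$ bounded in $L^2$.

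Take $\chi=\chi_0\chi_*$, where $\chi_*$ is an admissible cutoff of compact support that equals $1$ near the origin. The solutions of Eq. (30) are the fixed points of

$$(w,\nu)\mapsto\Big(\mathcal G\big[2s^2w+\chi\mathcal N(w)+\nu s\big],\ \nu+\int sw_0\,dz\Big).$$

This map is continuous in $(w,\nu,\chi_0,\delta)$. On bounded sets, the source in brackets is bounded in $H^1$ and decays uniformly as $|z|\to\infty$. The map is therefore compact, by the Arzelà–Ascoli theorem.

For small $c_0$, the lemma excludes fixed points on the boundary of the set $\{\|w\|<r_1\alpha^{1/3},\ |\nu|<1\}$. At $\chi_0=0$ the map is linear, so its only fixed point is zero and the Leray–Schauder degree is $\pm1$. By homotopy, the degree is also $\pm1$ at $\chi_0=1$.

We now use the Leray–Schauder continuation theorem [12]. It states that a compact family of maps on an interval of parameters, with nonzero degree and no boundary fixed points, has a connected set of fixed points joining the two ends of the interval. Apply it to $\delta\in[\delta_1,\delta_2]$ with $\chi_0=1$. By Eq. (31), $\nu$ has opposite signs at the two ends, so $\nu=0$ somewhere on the connected set.

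Finally, let the interval on which $\chi_*=1$ expand to the whole line. The solutions just found satisfy $\|w\|\le C\mu$, and the higher bounds supplied by $\mathcal G$ do not depend on $\chi_*$. Along a subsequence, the phases converge and the solutions converge locally uniformly. The limit solves Eq. (7), and $\phi=\phi_0+B+w$ is the required locked fluxon. ∎

## 4. CONCLUSIONS

We have shown that the modulated sine-Gordon equation has exact solutions in which a pure ac bias moves a fluxon at the velocity $\omega/k$. At small amplitudes, and for almost all $(\omega,k)$, Eq. (22) is the sharp condition for their existence. The particle threshold (2) is recovered at low driving frequency. At frequencies comparable with the plasma frequency its prefactor changes, and the locking force can vanish. Once the fluxon radiates, locking is confined to a window of drive amplitudes.

These results concern existence. We have not proved stability of the locked states or estimated their basins of attraction. The theorem does not cover modulation depths of order one or the resonant pairs $(\omega,k)$. Both restrictions exclude the field simulation reported in [1], which used $\epsilon=\omega=1$. The higher resonances $mkV=n\omega$ would require carrying the expansion, and the flux estimate of section 3, to higher order.

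## References

[1] G. Filatrella, B. A. Malomed and R. D. Parmentier, Phys. Lett. A **198**, 43 (1995); arXiv:patt-sol/9403005.

[2] G. Filatrella *et al.*, Phys. Lett. A **228**, 250 (1997).

[3] A. V. Ustinov and B. A. Malomed, Phys. Rev. B **64**, 020302 (2001); arXiv:nlin/0104046.

[4] G. S. Mkrtchyan and V. V. Shmidt, Solid State Commun. **30**, 791 (1979).

[5] B. A. Malomed and M. I. Tribelsky, Phys. Rev. B **41**, 11271 (1990).

[6] A. Sánchez, A. R. Bishop and F. Domínguez-Adame, Phys. Rev. E **49**, 4603 (1994); arXiv:patt-sol/9401005.

[7] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[8] E. Goldobin, B. A. Malomed and A. V. Ustinov, Phys. Rev. E **65**, 056613 (2002); arXiv:nlin/0203058.

[9] P. Forgács, Á. Lukács and T. Romańczukiewicz, Phys. Rev. D **77**, 125012 (2008); arXiv:0802.0080.

[10] M. D. Groves and G. Schneider, Commun. Math. Phys. **219**, 489 (2001).

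[11] T. Dohnal, D. E. Pelinovsky and G. Schneider, arXiv:2304.06214.

[12] J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934).
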